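\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{qu}[te]{Question}
\newtheorem{lemme}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[te]{Fact}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[te]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Z}{\mathbb{Z}}

\title{Homogeneity in even and $2$-spherical Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all even Coxeter groups of finite rank, and in particular all right-angled ones, are homogeneous in the sense of model theory. We also determine the homogeneous groups in a class containing every $2$-spherical and every one-ended hyperbolic Coxeter group: they are those with no irreducible component of type $\tilde{E}_8$. The positive results extend to graph products. The affine group $\tilde{E}_8$ is not homogeneous, which corrects a statement of Andr\'e and Paolini and answers two of their questions on crystallographic groups.
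\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two finite tuples of elements of a group $G$ have the same \emph{type} if they satisfy the same first-order formulas without parameters. The group is \emph{homogeneous} if any two such tuples lie in the same $\Aut(G)$-orbit. Free groups are homogeneous, by work of Perin and Sklinos \cite{PeS} and of Ould Houcine \cite{OH}, and the techniques behind this theorem have been carried over to various hyperbolic groups. In this paper we study homogeneity for Coxeter groups, with no hyperbolicity assumption.

Recall that a \emph{Coxeter system} $(W,S)$ is given by a presentation
\[W=\langle S \mid (st)^{m_{st}}=1 \text{ whenever } m_{st}<\infty\rangle,\]
with $m_{ss}=1$ and $m_{st}=m_{ts}\in\{2,3,\ldots,\infty\}$ for $s\neq t$. The set $S$ will always be finite. The system is \emph{even} if no $m_{st}$ with $s\neq t$ is odd, \emph{right-angled} if all these labels are $2$ or $\infty$, and \emph{$2$-spherical} if they are all finite. We apply the same adjectives to $W$.

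\begin{de}
A group is \emph{$\mathrm{AE}$-homogeneous} if any two tuples that satisfy the same $\forall\exists$-formulas (that is, have the same \emph{$\mathrm{AE}$-type}) are automorphic. It is \emph{uniformly almost $\mathrm{AE}$-homogeneous} if the tuples of any given $\mathrm{AE}$-type form at most $n$ orbits, where $n$ depends only on the group.
\end{de}

M\"uhlherr, Paolini and Shelah \cite{MPS} proved that irreducible non-affine Coxeter groups that are both even and $2$-spherical are prime models, hence homogeneous. They obtained partial results for right-angled groups, whose homogeneity they left open. Paolini and Sklinos \cite{PaS} settled the universal Coxeter groups and the one-ended hyperbolic right-angled ones. The most general statement so far is due to Andr\'e and Paolini \cite[Theorem 1.2]{AP}. It asserts $\mathrm{AE}$-homogeneity for three families: hyperbolic even, hyperbolic one-ended, and affine Coxeter groups. Our first theorem removes hyperbolicity from the first family.

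\begin{te}\label{even}
Every even Coxeter group is $\mathrm{AE}$-homogeneous. In particular, every right-angled Coxeter group is homogeneous.
\end{te}

The next definition generalizes one-endedness beyond the hyperbolic setting. The \emph{graph of $S$} has an edge between $s$ and $t$ when $m_{st}<\infty$. A subset $C\subset S$ is \emph{separating} if the graph of $S\setminus C$ has at least two components, in which case $W$ splits over $W_C=\langle C\rangle$.

\begin{de}\label{tautdef}
A subgroup of $W$ is \emph{thin} if one of its finite index subgroups centralizes a subgroup of $W$ isomorphic to $D_\infty$ or to $\Z^2$. We say that $(W,S)$, or $W$, is \emph{taut} if there is no separating subset $C$ with $W_C$ thin.
\end{de}

A $2$-spherical system has no separating subset, so it is taut. One-ended hyperbolic Coxeter groups are taut too. Indeed, their thin subgroups are finite, because the centralizer of an element of infinite order contains neither $D_\infty$ nor $\Z^2$. For taut groups we obtain a complete answer.

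\begin{te}\label{taut}
For a taut Coxeter group $W$, for instance a $2$-spherical one, the following are equivalent:
\begin{enumerate}[(1)]
\item $W$ is homogeneous;
\item $W$ is $\mathrm{AE}$-homogeneous;
\item $W$ has no irreducible component of type $\tilde{E}_8$.
\end{enumerate}
\end{te}

The exception in (3) comes from the following result.

\begin{te}\label{E8}
The affine Coxeter group of type $\tilde{E}_8$ is not homogeneous, and neither is its direct product with any group.
\end{te}

Thus the affine part of \cite[Theorem 1.2]{AP} is incorrect in this one type. We locate the error in Remark \ref{gap}, and we give an independent proof for the other types. To our knowledge, $\tilde{E}_8$ is the first Coxeter group shown to be non-homogeneous for full first-order logic: the virtually free example of \cite[Theorem 1.15]{AP} is only known to fail homogeneity for $\exists\forall\exists$-formulas. Since $\tilde{E}_8$ is profinitely rigid \cite{PaS}, we also get a negative answer to Questions 1.11 and 1.13 of \cite{AP}.

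\begin{co}
There is an irreducible, split, profinitely rigid crystallographic group that is not homogeneous.
\end{co}

Our positive results are all special cases of one theorem. Recall that the \emph{graph product} of groups indexed by the vertices of a finite graph is obtained from their free product by making the groups at adjacent vertices commute. Free and direct products are examples.

\begin{te}\label{main}
Let $W$ be a graph product of Coxeter groups, each of which is even or taut. Then $W$ is uniformly almost $\mathrm{AE}$-homogeneous. If no vertex group has an irreducible component of type $\tilde{E}_8$, then $W$ is $\mathrm{AE}$-homogeneous.
\end{te}

Together with Theorem \ref{E8}, this shows that an affine Coxeter group is homogeneous exactly when it has no component of type $\tilde{E}_8$. It also answers the question on direct products in \cite[Question 1.19]{AP} when the factors are even or one-ended Coxeter groups.

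The proof uses no JSJ theory. As in \cite{OH,PeS,AP}, equality of types gives an endomorphism $\varphi$ sending $u$ to $v$. We arrange that $\varphi$ is injective and that its image is generated by reflections. This image has canonical Coxeter generators, and passing to them never increases word length. If $v$ is a shortest tuple of its type, it follows that $\varphi(W)$ contains every generator needed to write $v$. We then move the remaining generators of $\varphi(W)$ back onto those of $W$, which turns $\varphi$ into an automorphism without moving $v$.

We do not classify all homogeneous Coxeter groups. The virtually free example of \cite{AP} shows that $\tilde{E}_8$ is not the only obstruction to $\mathrm{AE}$-homogeneity. We were also unable to prove the injectivity of $\varphi$ for an arbitrary Coxeter group, and the following question remains open. The answer is positive in the hyperbolic case \cite[Theorem 1.5]{AP}.

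\begin{qu}
Is every Coxeter group uniformly almost homogeneous?
\end{qu}

\subsection{Notation}
We write $\ad(g)$ for the map $h\mapsto ghg^{-1}$, and $X^W$ for the set of conjugates of elements of $X$. The elements of $S^W$ are the \emph{reflections}. For $I\subset S$, we put $W_I=\langle I\rangle$, and $I^\perp$ is the set of elements of $S\setminus I$ that commute with $I$. The set $I$ is \emph{spherical} if $W_I$ is finite. Word length with respect to $S$ is denoted by $\ell_S$.

\section{Preliminaries on Coxeter groups}

For the first group of facts, see \cite{AB,Bou,Dav}.

\begin{fact}\label{basic}
Let $(W,S)$ be a Coxeter system.
\begin{enumerate}[(1)]
\item $W$ is finitely generated and linear, hence Hopfian. Its center is finite.
\item Every finite subgroup is conjugate into $W_J$ for some spherical $J$. The maximal finite subgroups are the conjugates of the groups $W_J$ with $J$ maximal spherical. They are self-normalizing, and distinct such $J$ give non-conjugate subgroups.
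\item Two elements of $S$ are conjugate if and only if they are joined by a path with odd labels. If no odd label joins $I$ to $S\setminus I$, then killing $S\setminus I$ defines a retraction $W\to W_I$.
\end{enumerate}
\end{fact}

If $w=s_1\cdots s_k$ is a reduced expression, the $k$ distinct reflections $s_1,\ s_1s_2s_1,\ldots,\ s_1\cdots s_k\cdots s_1$ form a set $\mathrm{Inv}(w)$ that depends only on $w$. A \emph{reflection subgroup} is a subgroup $G$ generated by reflections. Its \emph{canonical generators} are the elements of
\[S(G)=\{t\in S^W\cap G \mid \mathrm{Inv}(t)\cap G=\{t\}\}.\]
Geometrically, they are the reflections in the walls of the chamber of $G$ that contains the fundamental chamber of $W$. Note that $S\cap G\subset S(G)$.

\begin{fact}[Deodhar \cite{Deo}, Dyer {\cite[Theorem 3.3, Corollary 3.11]{Dye}}]\label{dyer}
Let $G$ be a reflection subgroup.
\begin{enumerate}[(1)]
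\item $(G,S(G))$ is a Coxeter system whose set of reflections is $S^W\cap G$.
\item $\ell_{S(G)}(w)=\vert \mathrm{Inv}(w)\cap G\vert$ for all $w\in G$.
\item If $G$ is generated by $k$ reflections, then $\vert S(G)\vert\leq k$.
\end{enumerate}
\end{fact}

We will use two standard properties of canonical generators. First, $S(\langle J\rangle)=J$ for every $J\subset S(G)$. Second, if $g$ has minimal length in $gW_I$ and $G\subset W_I$, then $S(gGg^{-1})=gS(G)g^{-1}$, since $g$ sends the positive roots of $W_I$ to positive roots. Here $S(G)$ may be computed in $(W_I,I)$.

\begin{lemme}\label{length}
Let $G$ be a reflection subgroup and $w\in G$. Then $\ell_{S(G)}(w)\leq\ell_S(w)$. If equality holds, every letter of a reduced expression of $w$ over $S$ belongs to $G$.
\end{lemme}

\begin{proof}
The inequality follows from Fact \ref{dyer}(2), and equality means that $\mathrm{Inv}(w)\subset G$. With the above notation, $\mathrm{Inv}(w)$ generates $\langle s_1,\ldots,s_k\rangle$.
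\end{proof}

\section{Homogeneity in even Coxeter groups}

In this section we establish a criterion for homogeneity that is valid in any Coxeter system $(W,S)$, and we apply it to even systems.

\subsection{From types to endomorphisms}

\begin{de}
An endomorphism $\theta$ of $W$ is \emph{locally inner} if it agrees with an inner automorphism on each finite subgroup. A \emph{test formula} is a universal formula $\chi((x_s)_{s\in S})$, without parameters, that holds for the tuple $S$. We say that $\theta$ is a \emph{$\chi$-endomorphism} if $\chi$ holds for $(\theta(s))_{s\in S}$. An endomorphism $\varphi$ is \emph{$\chi$-reversible} if there are endomorphisms $\psi,\psi'$ such that $\psi\varphi$ and $\varphi\psi'$ are locally inner $\chi$-endomorphisms.
\end{de}

The next lemma refines the construction of class-permuting endomorphisms in \cite[Section 2.2]{AP}.

\begin{lemme}\label{types}
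If $u$ and $v$ have the same $\mathrm{AE}$-type and $\chi$ is a test formula, there is a $\chi$-reversible endomorphism $\varphi$ with $\varphi(u)=v$.
\end{lemme}

\begin{proof}
Choose representatives of the conjugacy classes of finite subgroups, and let $\Omega$ be the finite set of conjugacy classes of morphisms from these groups to $W$. Endomorphisms act on $\Omega$, and the locally inner ones are those that act trivially. Acting injectively on $\Omega$ is expressed by a test formula.

For a test formula $\eta$, let $M_\eta(u,v)$ be the set of permutations of $\Omega$ induced by $\eta$-endomorphisms sending $u$ to $v$. Write $u$ as a tuple of words in $S$. The existence of an $\eta$-endomorphism that permutes $\Omega$ and sends $u$ to $z$ is then an $\exists\forall$-formula in $z$. It holds for $z=u$, so it holds for $z=v$, and $M_\eta(u,v)\neq\varnothing$. These finite sets form a directed family, so their intersection $M(u,v)$ is non-empty.

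If $\varphi$ is an $\eta$-endomorphism, write $\varphi(S)$ as a tuple of words $w(S)$ and put $\eta^\varphi(x)=\eta(w(x))$. This is a test formula, and $\psi$ is an $\eta^\varphi$-endomorphism exactly when $\psi\varphi$ is an $\eta$-endomorphism. It follows that $M(v,z)M(u,v)\subset M(u,z)$ for all tuples $u,v,z$ of the same $\mathrm{AE}$-type. In particular $M(u,u)$ is a group. If $a\in M(u,v)$ and $b\in M(v,u)$, then $a^{-1}=(ba)^{-1}b$ lies in $M(v,u)$.

Now choose successively a $\chi$-endomorphism $\psi'$ inducing $a^{-1}$, a $(\chi\wedge\chi^{\psi'})$-endomorphism $\varphi$ inducing $a$ with $\varphi(u)=v$, and a $\chi^\varphi$-endomorphism $\psi$ inducing $a^{-1}$.
\end{proof}

A reversible endomorphism need not send reflections to reflections. Its image is nevertheless well behaved.

\begin{lemme}\label{image}
Let $\varphi$ be injective and $\chi$-reversible. Then $G=\varphi(W)$ is a reflection subgroup that contains a conjugate of every finite subgroup of $W$. Moreover, every spherical subset of $S(G)$ is conjugate to a subset of $S$.
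\end{lemme}

\begin{proof}
Every finite subgroup $F$ is conjugate to $\varphi(\psi'(F))\subset G$. Since $\psi\varphi$ is locally inner, it follows that $\psi$ is injective on finite subgroups. Suppose that $F$ is a maximal finite subgroup and that $\varphi(F)\subset F'$ with $F'$ finite. Then $\psi(F')$ contains a conjugate of $F$, so $\vert F'\vert=\vert F\vert$. Hence $\varphi(F)$ is a maximal finite subgroup of $W$, and so it is generated by reflections. These groups $\varphi(F)$ generate $G$.

Let $J'\subset S(G)$ be maximal spherical. Then $\langle J'\rangle$ is a maximal finite subgroup of $G$, so it is one of the groups $\varphi(F)$. Write it as $gW_Jg^{-1}$ with $g$ of minimal length in $gW_J$. Then $J'=S(gW_Jg^{-1})=gJg^{-1}$.
\end{proof}

\subsection{A criterion for homogeneity}

\begin{prop}\label{criterion}
Suppose that there is a test formula $\chi$ with the following property. Every $\chi$-reversible endomorphism $\varphi$ is injective and, writing $G=\varphi(W)$, there are an isomorphism $\rho:G\to W$ and $\tau\in\Aut(W)$ such that $\rho(S(G))=\tau(S)$.

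Then the tuples of any given $\mathrm{AE}$-type form at most $\vert S\vert !$ orbits. If $\rho$ can always be chosen to fix $S\cap G$ pointwise, then $W$ is $\mathrm{AE}$-homogeneous.
\end{prop}

\begin{proof}
Among the tuples of the given $\mathrm{AE}$-type, choose $v=(v_k)$ with $\sum_k\ell_S(v_k)$ minimal. Fix reduced expressions for the $v_k$, and let $J\subset S$ be the set of letters that occur. Let $u$ have the same $\mathrm{AE}$-type. Lemma \ref{types} gives a $\chi$-reversible $\varphi$ with $\varphi(u)=v$. The tuple $\tau^{-1}\rho(v)$ is the image of $u$ under the automorphism $\tau^{-1}\rho\varphi$, so it also has this type. Therefore
\[\sum_k\ell_S(v_k)\leq\sum_k\ell_S(\tau^{-1}\rho(v_k))=\sum_k\ell_{S(G)}(v_k).\]
By Lemma \ref{length}, we get $J\subset S\cap G\subset S(G)$. So $\tau^{-1}\rho(v)$ is determined by the injection $J\to S$ induced by $\tau^{-1}\rho$, and there are at most $\vert S\vert!$ such injections. If $\rho$ fixes $S\cap G$, then the automorphism $\rho\varphi$ sends $u$ to $v$.
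\end{proof}

\subsection{Even Coxeter groups are homogeneous}

The following lemma is a case of the injectivity of self-similarities proved in \cite{MPS}. We include the short argument, which follows theirs.

\begin{lemme}\label{eveninj}
If $(W,S)$ is even, every locally inner endomorphism $\theta$ is injective.
\end{lemme}

\begin{proof}
The group $G=\theta(W)$ is generated by $\vert S\vert$ reflections and meets each of the $\vert S\vert$ conjugacy classes of reflections. By Fact \ref{dyer}, $S(G)$ consists of exactly one conjugate $s'$ of each $s\in S$. For $s\neq t$, let $r:W\to W_{\{s,t\}}$ be the retraction. We claim that $r(s')r(t')$ has order $m_{st}$. If $m_{st}<\infty$, then $\langle r(s'),r(t')\rangle=r(G)$ is all of $W_{\{s,t\}}$, since $G$ contains a conjugate of this group. If $m_{st}=\infty$, then $r(s')$ and $r(t')$ are distinct reflections of $D_\infty$. This proves the claim.

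So if $s't'$ has finite order, that order is a multiple of $m_{st}$. Hence $s'\mapsto s$ defines an epimorphism $G\to W$. Its composition with $\theta$ is injective, because $W$ is Hopfian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Let $\chi$ be a tautology and let $\varphi$ be $\chi$-reversible. By Lemma \ref{eveninj}, $\psi\varphi$ is injective, and so is $\varphi$. Put $G=\varphi(W)$, and send each element of $S(G)$ to the unique element of $S$ that is conjugate to it. By Lemma \ref{image}, this map respects the Coxeter relations of $G$ and is onto $S$. It thus defines an epimorphism $\rho:G\to W$, which fixes $S\cap G$. As $W$ is Hopfian, $\rho\varphi$ is an automorphism, and so $\rho$ is an isomorphism. Proposition \ref{criterion} applies with $\tau=\mathrm{id}$.
\end{proof}

\section{Homogeneity and non-homogeneity in affine Coxeter groups}

In this section $W$ is irreducible affine and $\vert S\vert\geq 3$. We use the usual description \cite[Chapter VI]{Bou}. The group $W=Q^\vee\rtimes W_0$ acts on a Euclidean space $E$. It is generated by the reflections in the hyperplanes $\langle\alpha,\cdot\rangle=k$, where $k\in\Z$ and $\alpha$ runs over an irreducible root system with Weyl group $W_0$ and coroot lattice $Q^\vee$. The map $-\mathrm{id}$ and the translations by the coweight lattice $P^\vee$ normalize $W$.

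Write the highest root as $\sum n_j\alpha_j$. The vertices of the fundamental alcove are $0$ and points $x_j$, where $x_j$ has order $n_j$ modulo $P^\vee$. The order modulo $P^\vee$ is constant on $W$-orbits. We need two observations from the tables of root systems.
\begin{itemize}
\item All $n_j$ lie in $\{1,2,3,4,6\}$, except in type $E_8$, where one of them is $5$.
\item If a Cartan integer equals $-2$ or $-3$, its absolute value is one of the $n_j$.
\end{itemize}

\subsection{Homotheties}

We allow homotheties of $E$ to have any center and any non-zero ratio.

\begin{prop}\label{affine}
Let $\theta$ be a locally inner endomorphism of $W$. Then $\theta$ is injective. If $G$ is a reflection subgroup containing $\theta(W)$, there is a homothety $h$ with $hGh^{-1}=W$. If $W$ is not of type $\tilde{E}_8$, then $h$ can be chosen to commute with any given finite subgroup $F$ of $G$.
\end{prop}

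\begin{proof}
After a conjugation, $\theta$ is the identity on $W_0$. The group $\theta(W)$ is infinite, since it contains non-conjugate maximal finite subgroups of $W$. So the abelian group $\theta(Q^\vee)$ meets $Q^\vee$ in a non-zero $W_0$-invariant subgroup, which spans $E$. It follows that $\theta(Q^\vee)$ consists of translations. As $\theta_{\vert Q^\vee}$ commutes with $W_0$, it is multiplication by an integer $\mu\neq 0$. Thus $\theta$ is conjugation by $z\mapsto\mu z$, and it is injective.

The image under $\theta$ of the stabilizer of $x_j$ has $\mu x_j$ as its only fixed point, and it is conjugate to that stabilizer. So $\mu x_j\in W\cdot x_j$, and hence $\mu$ is prime to $n_j$.

Now $G=L\rtimes W_0$ with $\mu Q^\vee\subset L\subset Q^\vee$. For a root $\alpha$, define $k_\alpha\geq 1$ by $L\cap\Z\alpha^\vee=k_\alpha\Z\alpha^\vee$. Then $k_\alpha$ divides $\mu$, and $G$ contains the reflection in $\langle\alpha,\cdot\rangle=k$ exactly when $k_\alpha$ divides $k$. Applying $1-s_\beta$ to $k_\alpha\alpha^\vee\in L$ shows that $k_\beta$ divides $k_\alpha\langle\beta,\alpha^\vee\rangle$. For neighbouring simple roots the integer $\langle\beta,\alpha^\vee\rangle$ is prime to $\mu$, so $k_\alpha=k_\beta$. Therefore all $k_\alpha$ are equal to one divisor $\lambda$ of $\mu$. As $G$ is generated by its reflections, $G=h_\lambda Wh_\lambda^{-1}$ with $h_\lambda(z)=\lambda z$.

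Suppose that $W$ is not of type $\tilde{E}_8$. The group $F$ fixes a point $\lambda x$, where $x$ is a vertex of an alcove of $W$. The order $n$ of $x$ modulo $P^\vee$ lies in $\{1,2,3,4,6\}$ and is prime to $\lambda$. Hence $\lambda\equiv\varepsilon \pmod n$ for some $\varepsilon=\pm1$. The homothety $h$ with center $\lambda x$ and ratio $\varepsilon/\lambda$ commutes with $F$, and
\[hh_\lambda(z)=\varepsilon z+(\lambda-\varepsilon)x.\]
Since $(\lambda-\varepsilon)x\in P^\vee$, this map normalizes $W$. So $hGh^{-1}=W$.
\end{proof}

\subsection{A non-homogeneous affine Coxeter group}

The last step of the proof above fails when $n=5$, and this produces the counterexample. As in \cite[Section 2.3]{AP}, we obtain equality of types from a theorem of Oger \cite{Oge}: the embedding of a finitely generated abelian-by-finite group into its profinite completion is elementary.

\begin{proof}[Proof of Theorem \ref{E8}]
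Let $W=Q\rtimes W_0$ be of type $\tilde{E}_8$, so that $Q=Q^\vee=P^\vee$. Let $x$ be the vertex of the fundamental alcove that has order $5$ modulo $Q$. Let $F\subset W_0$ be the group of linear parts of its stabilizer. It is a reflection group of type $A_4\times A_4$, and its roots span $E$. For $k\in\Z$, define
\[\iota_k:F\to W,\qquad w\mapsto (k(x-wx),w).\]
The only fixed point of $\iota_k(F)$ is $kx$. Put $u=(\iota_1(w))_{w\in F}$ and $v=(\iota_2(w))_{w\in F}$.

\smallskip\noindent\emph{The tuples $u$ and $v$ have the same type.} Choose a unit $\lambda$ of $\widehat{\Z}$ of the form $\lambda=2+5\nu$ with $\nu\in\widehat{\Z}$. The map $(q,w)\mapsto(\lambda q,w)$ is an automorphism of $\widehat{W}=\widehat{Q}\rtimes W_0$. Put $y=\nu\cdot(5x)\in\widehat{Q}$. This automorphism sends $\iota_1(w)$ to
\[\big(2(x-wx)+y-wy,\ w\big)=(y,1)\,\iota_2(w)\,(y,1)^{-1}.\]
So $u$ and $v$ are automorphic in $\widehat{W}$. By Oger's theorem, they have the same type in $W$.

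\smallskip\noindent\emph{The tuples $u$ and $v$ are not automorphic in $W$.} By Bieberbach's theorem, an automorphism sending $u$ to $v$ is conjugation by an affine map $f(z)=gz+b$. The linear map $g$ preserves $Q$. The stabilizer of $b=f(0)$ has order $\vert W_0\vert$, so $b\in P^\vee=Q$. Comparing fixed points gives $f(x)=2x$, so $gx\equiv 2x\pmod Q$.

Comparing linear parts shows that $g$ commutes with $F$. Hence each root of $F$ is an eigenvector of $g\in\mathrm{GL}(Q)$, with eigenvalue $\pm1$. These roots span $E$, so $g^2=1$. Then $x\equiv 4x\pmod Q$, which is impossible as $x$ has order $5$.

\smallskip\noindent\emph{Direct products.} For any group $H$, the tuples $u$ and $v$ have the same type in $W\times H$, by the Feferman--Vaught theorem \cite{FV}. Suppose that $\sigma\in\Aut(W\times H)$ sends $u$ to $v$, and let $p:W\times H\to W$ be the projection. Then $p\sigma(W)$ is a normal subgroup of $W$ that contains a reflection. All reflections of $W$ are conjugate, so $p\sigma(W)=W$. As $W$ is Hopfian, $p\sigma_{\vert W}$ is an automorphism of $W$ sending $u$ to $v$, a contradiction.
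\end{proof}

\begin{rk}\label{gap}
The proof also shows that $\tilde{E}_8$ is not profinitely homogeneous, contrary to \cite[Corollary 1.9]{AP}. The error lies in the proof of \cite[Proposition 3.22]{AP}, for the subgroup $A_4\times A_4$ obtained by deleting the vertex called $s_4$ there. The permutation excluded by computer exchanges $s_2$, an inner vertex of one factor, with $s_5$, an end vertex of the other. It does not come from a graph automorphism, so the graph automorphisms that exchange the two factors are not ruled out.
\end{rk}

\section{Rigidity in taut Coxeter groups}

We now show that, for an irreducible non-affine taut group, finitely many universal conditions force a locally inner endomorphism to be an automorphism. The strategy is to prove that such an endomorphism keeps the maximal finite subgroups close to each other. Otherwise a long chain of walls separates two of them, and the generators whose walls cross the chain yield a thin separating subset.

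This is modelled on work of Caprace \cite{Cap}, who used chains of walls, and the distinction between affine and non-affine chains, to determine the co-Hopfian $2$-spherical Coxeter groups.

\subsection{Roots and walls}

Let $V$ be the geometric representation of $W$, with simple roots $\alpha_s$ and invariant form $(\cdot,\cdot)$, normalized by $(\alpha_s,\alpha_s)=1$. Let $V_I$ be the span of the $\alpha_s$ with $s\in I$. The Tits cone $U\subset V^*$ is the disjoint union of the faces $w\Delta_I$, where
\[\Delta_I=\{f \mid f(\alpha_s)=0 \text{ for } s\in I,\ f(\alpha_s)>0 \text{ for } s\notin I\}.\]
The set $I$ is determined by the face and is called its \emph{type}. The interior $U^\circ$ of $U$ is convex, and it is the union of the faces of spherical type. A root $\gamma$ has a reflection $r_\gamma$ and a wall $H_\gamma=\{f\in U^\circ\mid f(\gamma)=0\}$, which bounds two open half-spaces $\gamma^+$ and $\gamma^-$ of $U^\circ$.

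\begin{fact}\label{walls}
The following hold (see \cite{AB,Bou}, \cite[Section 2]{Cap}, \cite{NR} for (3) and \cite[Theorem 4.3]{Kac} for (5)).
\begin{enumerate}[(1)]
\item The stabilizer of a point of $\Delta_I$ is $W_I$. If $J$ is maximal spherical, the fixed set of $W_J$ in $U$ is $\overline{\Delta_J}=\bigcup_{I\supset J}\Delta_I$.
\item Distinct walls $H_\beta,H_\gamma$ meet if and only if $r_\beta r_\gamma$ has finite order, if and only if $\vert(\beta,\gamma)\vert<1$. In this case $(\beta,\gamma)$ lies in a finite set $D$ depending only on $(W,S)$. If $\beta^+\subset\gamma^+$, then $(\beta,\gamma)\geq 1$.
\item Families of pairwise intersecting walls have bounded cardinality.
\item Only finitely many positive roots have height (sum of coordinates) below a given bound.
\item Let $K\subset S$ be irreducible and let $\delta\in V_K$ have positive coordinates. Suppose that $(\delta,\alpha_s)\geq 0$ for all $s\in K$. Then $K$ is affine if all these products vanish, and spherical otherwise.
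\end{enumerate}
\end{fact}

The next lemma is a form of the known relation between dominance and the imaginary cone; see \cite{Fu}.

\begin{lemme}\label{imaginary}
Let $\gamma,\gamma'$ be roots such that $(\gamma,\gamma')\leq-1$ and such that both are positive on some chamber. Put $\delta=\gamma+\gamma'$ and $q=-(\delta,\cdot)\in V^*$. After applying an element of $W$ to $\gamma$ and $\gamma'$, there are an irreducible set $K\subset S$ and a subset $K_0\subset K$ such that $\gamma,\gamma'\in V_K$ and $q\in\Delta_{K_0\cup K^\perp}$. Moreover:
\begin{enumerate}[(a)]
\item if $(\gamma,\gamma')<-1$, then $K_0$ is spherical;
\item if $(\gamma,\gamma')=-1$, then $K_0=K$ is affine and $\delta$ spans the radical of $V_K$.
\end{enumerate}
\end{lemme}

\begin{proof}
By Fact \ref{walls}(4), we may assume that $\gamma,\gamma'$ are positive and that the height of $\delta$ is minimal among the translates of the pair with this property. If $\alpha_s\in\{\gamma,\gamma'\}$, then $(\delta,\alpha_s)=1+(\gamma,\gamma')\leq0$. Otherwise $s\gamma$ and $s\gamma'$ are positive, and $(\delta,\alpha_s)\leq 0$ by minimality.

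Let $K$ be the support of $\delta$. It is irreducible, because roots have irreducible support and $(\gamma,\gamma')\neq0$. Put $K_0=\{s\in K\mid(\delta,\alpha_s)=0\}$. Then $q\in\Delta_{K_0\cup K^\perp}$. Since $(\delta,\delta)=2+2(\gamma,\gamma')$, we have $K_0=K$ exactly when $(\gamma,\gamma')=-1$. In that case $K$ is affine, by Fact \ref{walls}(5).

If $K_0\neq K$, let $K_1$ be an irreducible component of $K_0$, and let $\delta_1$ be the part of $\delta$ supported on $K_1$. For $s\in K_1$ we have $(\delta_1,\alpha_s)=-(\delta-\delta_1,\alpha_s)\geq0$. The inequality is strict for some $s$, as $K$ is irreducible. So $K_1$ is spherical.
\end{proof}

\subsection{Detecting thin subgroups}

Fix an integer $N\geq1$ that is divisible by the order of every finite subgroup of $W$.

\begin{de}
A pair $(y,z)\in W^2$ is a \emph{witness} if one of the following holds:
\begin{itemize}
\item $y^2=z^2=1$ and $(yz)^N\neq1$;
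\item $yz=zy$, $z^N\neq y^{\pm N}$, and $z=ryr$ for some $r$ with $r^2=1$.
\end{itemize}
A subset $Y\subset W$ is \emph{anchored} if its centralizer contains no witness.
\end{de}

Being a witness is an existential condition. A witness of the first kind generates $D_\infty$. For one of the second kind, $\langle y^N,z^N\rangle$ is torsion-free abelian. It is not cyclic, since $r$ would then act on it by $\pm1$, so it is isomorphic to $\Z^2$.

Two reflections with disjoint walls form a witness. So every infinite Coxeter group contains a witness, by Fact \ref{walls}(3). The translation subgroup of an irreducible affine $W_K$ with $\vert K\vert\geq3$ contains a witness of the second kind.

\begin{lemme}\label{anchor}
If $H\subset W$ is a subgroup that is not thin, there is a finite anchored set consisting of $N$-th powers of elements of $H$.
\end{lemme}

\begin{proof}
Let $Z$ be the centralizer of the set of all $N$-th powers of elements of $H$. By linearity, $Z$ is the centralizer of finitely many of them. The group $H$ normalizes $Z$, and it acts by conjugation on the span of $Z$ in $\mathrm{End}(V)$ through a linear group of exponent dividing $N$. This linear group is finite, by Burnside's theorem. So a finite index subgroup of $H$ centralizes $Z$. As $H$ is not thin, $Z$ contains no witness.
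\end{proof}

\subsection{Bounding the endomorphisms}

For the rest of this section, $(W,S)$ is taut, irreducible, infinite and not affine. For each separating $C\subset S$, choose a finite anchored set $Y_C\subset W_C$ as in Lemma \ref{anchor}. Let $\mathcal{E}$ be the set of locally inner endomorphisms $\theta$ such that all the sets $\theta(Y_C)$ are anchored.

\begin{prop}\label{bounded}
The set $\mathcal{E}$ is finite up to composition with inner automorphisms.
\end{prop}

\begin{proof}
Every $\theta\in\mathcal{E}$ has the following property.
\begin{itemize}
\item[$(\ast)$] If the $N$-th powers of all elements of $\theta(W_C)$ commute with one and the same witness, then $C$ is not separating.
\end{itemize}
Let $\beta_s$ be a root of the reflection $\theta(s)$, and let $H_s$ be its wall. If $m_{st}<\infty$, then $H_s$ meets $H_t$. For each maximal spherical $J$, choose $g_J$ such that $\theta$ agrees with $\ad(g_J)$ on $W_J$, and choose $x_J\in g_J\Delta_J$. It is enough to bound, independently of $\theta$, the number of walls that strictly separate two points $x_J$ and $x_{J'}$. Indeed, this bounds the lengths of the elements $g_J^{-1}g_{J'}$, and these elements determine $\theta$ up to conjugation.

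Suppose that there is no such bound. By Fact \ref{walls}(3) and Ramsey's theorem, for arbitrarily large $n$ we can find $\theta,J,J'$ and roots $\gamma_1,\ldots,\gamma_n$ with pairwise disjoint walls, such that
\[x_J\in\gamma_1^-,\qquad \gamma_1^+\supset\gamma_2^+\supset\cdots\supset\gamma_n^+\ni x_{J'}.\]
Discard those whose wall is one of the $H_s$. For each $s$ and $k$, either $H_s$ lies on one side of $H_{\gamma_k}$, or $(\beta_s,\gamma_k)\in D$. By the pigeonhole principle we may pass to a subchain, still arbitrarily long, for which $S=A\sqcup B\sqcup C$ where:
\begin{itemize}
\item for $s\in A$, the wall $H_s$ lies in every $\gamma_k^+$;
\item for $s\in B$, the wall $H_s$ lies in every $\gamma_k^-$;
\item for $s\in C$, the wall $H_s$ crosses every $H_{\gamma_k}$, and $(\beta_s,\gamma_k)$ does not depend on $k$.
\end{itemize}
Apply Lemma \ref{imaginary} to $\gamma_1$ and $-\gamma_2$, conjugating $\theta$ accordingly. The group $\theta(W_C)$ fixes $q=-(\gamma_1-\gamma_2,\cdot)$, so it lies in $W_{K_0}\times W_{K^\perp}$.

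\smallskip\noindent\textbf{Step 1.} \emph{One of $A$ and $B$ is empty.}

We check that $(\ast)$ applies to $C$. If $K_0$ is spherical, the $N$-th powers of elements of $\theta(W_C)$ lie in $W_{K^\perp}$, so they commute with the witness $(r_{\gamma_1},r_{\gamma_2})$. If $K_0=K$ has two elements, no wall of $W_K$ crosses $H_{\gamma_1}$. Then $\theta(W_C)\subset W_{K^\perp}$, and the same witness works. If $K_0=K$ has at least three elements, the $N$-th power of any element of $W_K\times W_{K^\perp}$ commutes with all translations of $W_K$, hence with a fixed witness.

So $C$ is not separating. Since no edge joins $A$ to $B$, one of them is empty. Reversing the chain if necessary, we assume that $B=\varnothing$, and we define $q$ and $K$ from the chain so oriented.

\smallskip\noindent\textbf{Step 2.} \emph{The set $K$ is affine, $\vert K\vert\geq3$, and all $\gamma_k$ are roots of $W_K$.}

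For $s\in J$, the wall $H_s$ contains $x_J$, so $s\notin A$. Thus $J\subset C$, and $\theta(W_J)$ fixes $q$. By Fact \ref{walls}(1), $q\in g_J\overline{\Delta_J}$. As $\gamma_1$ is negative on $g_J\Delta_J$, we get
\[0\geq q(\gamma_1)=(\gamma_1,\gamma_2)-1.\]
Hence $(\gamma_1,\gamma_2)=1$, and $K_0=K$ is affine. If $\vert K\vert=2$, then $\theta(W_J)\subset W_{K^\perp}$ as in Step 1, which contradicts the maximality of this finite subgroup.

The same argument gives $(\gamma_k,\gamma_l)=1$ for all $k,l$. So $q(\gamma_k)=0$, and $r_{\gamma_k}\in W_K\times W_{K^\perp}$. Since $\gamma_k$ is not orthogonal to $\gamma_1$, it is a root of $W_K$.

\smallskip\noindent\textbf{Step 3.} \emph{The length $n$ of the chain is bounded.}

Let $I\supset C$ be the set of $s\in S$ such that $\theta(s)$ fixes $q$, and let $O=S\setminus I$. Note that $O\subset A$. If $O$ were empty, Fact \ref{walls}(1) would show that the type $K\cup K^\perp$ of $q$ contains every maximal spherical set, and so equals $S$. This is impossible, as $S$ is irreducible and not affine.

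By $(\ast)$ and the last case of Step 1, no subset of $I$ is separating. It follows that the graph of $O$ is connected. It also follows that every $s\in I$ has a neighbour in $O$, since otherwise $I\setminus\{s\}$ would be separating.

Fix a positive generator $\delta_K$ of the radical of $V_K$. The group $W_K$ acts as a Euclidean reflection group on $E=\{f\in V_K^*\mid f(\delta_K)=1\}$. Every $f\in U^\circ$ is positive on all but finitely many positive roots, so $f(\delta_K)>0$. We thus have a continuous map
\[\pi:U^\circ\to E,\qquad f\mapsto f_{\vert V_K}/f(\delta_K).\]
The walls of $W_K$ in $U^\circ$ are the preimages of the reflecting hyperplanes of $E$. There are finitely many possibilities for $K$, so all the bounds below depend only on $(W,S)$.

Let $a\in O$, so that $(\beta_a,\delta_K)\neq0$. Up to sign, the roots in a parallel class of $W_K$ differ by multiples of $\delta_K$, so they have pairwise distinct products with $\beta_a$. Hence $H_a$ meets at most $\vert D\vert$ walls of each parallel class. The set $X=\bigcup_{a\in O}\pi(H_a)$ is connected and meets at most $\vert S\vert\vert D\vert$ hyperplanes of each class. Its diameter is therefore bounded.

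The group $\theta(W_J)$ is a maximal finite subgroup of $W_K\times W_{K^\perp}$. So those reflections $\theta(s)$, $s\in J$, that lie in $W_K$ generate a maximal finite subgroup of $W_K$, and their hyperplanes intersect in the single point $\pi(x_J)$. Each of these hyperplanes meets $X$, because $s$ has a neighbour in $O$. As hyperplanes have finitely many directions, $\pi(x_J)$ is at bounded distance from $X$.

On the other hand, $O\subset A$, so the $n$ parallel hyperplanes defined by the $\gamma_k$ separate $\pi(x_J)$ from $X$. This bounds $n$, a contradiction.
\end{proof}

The passage from finiteness to surjectivity follows the usual argument for the co-Hopf property, as in \cite{RS}.

\begin{co}\label{rigid}
There are a finite set $\Sigma\subset W\setminus\{1\}$ and finitely many finite anchored sets $Y_1,\ldots,Y_m$ with the following property. Every locally inner endomorphism $\theta$ such that $1\notin\theta(\Sigma)$ and all $\theta(Y_j)$ are anchored is an automorphism.
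\end{co}

\begin{proof}
Let $\mathcal{E}_0\subset\mathcal{E}$ consist of the injective locally inner endomorphisms that send every finite anchored set to an anchored set. Up to conjugation, $\mathcal{E}\setminus\mathcal{E}_0$ is finite. For each of its classes, choose either a non-trivial element of the kernel or a finite anchored set whose image is not anchored. These choices, together with the sets $Y_C$, give $\Sigma$ and the $Y_j$. An endomorphism $\theta$ as in the statement then lies in $\mathcal{E}_0$.

The set $\mathcal{E}_0$ is closed under composition, so $\theta^{k+l}=\ad(g)\theta^k$ for some $k,l\geq1$ and $g\in W$. Let $F$ be a maximal finite subgroup, and let $\theta^l$ agree with $\ad(h)$ on $F$. Then $g^{-1}\theta^k(h)$ centralizes the maximal finite subgroup $\theta^k(F)$, and so belongs to it. Thus $g\in\theta^k(W)$, and $\theta^{k+l}(W)=\theta^k(W)$. Since $\theta^k$ is injective, $\theta$ is surjective.
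\end{proof}

\section{Graph products}

In this section we prove Theorem \ref{main}, by verifying the criterion of Proposition \ref{criterion} one vertex group at a time.

An irreducible component $S_1$ of a taut system $(W,S)$ is taut. Indeed, if $C$ separates $S_1$ and is thin there, then $C\cup(S\setminus S_1)$ separates $S$ and is thin. Note also that an infinite taut system has a connected graph, since its trivial subgroup is thin.

After splitting the taut vertex groups into their components, we may therefore assume that $S=\bigsqcup_iS_i$, where each \emph{block} $W_i=\langle S_i\rangle$ is of one of the following kinds:
\begin{enumerate}[(a)]
\item even;
\item finite;
\item irreducible affine, with $\vert S_i\vert\geq3$;
\item taut, irreducible, infinite and not affine.
\end{enumerate}
For $i\neq j$, the labels between $S_i$ and $S_j$ are either all equal to $2$, in which case $i$ and $j$ are \emph{adjacent}, or all infinite. The graph of $S_i$ is connected for blocks of kind (b), (c) and (d). Let $r_i:W\to W_i$ be the retraction, and let $\lk(i)$ be the union of the sets $S_j$ with $j$ adjacent to $i$. The sets $S_i^W$ partition the reflections.

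\subsection{Preliminary results}

The first lemma records standard properties of graph products.

\begin{lemme}\label{gp}
The following hold.
\begin{enumerate}[(1)]
\item If $1\neq g\in W_i$ and $hgh^{-1}\in W_i$, then $h\in W_i\times W_{\lk(i)}$.
\item If $t\in S_i^W$ and $t'\in S_j^W$, with $i\neq j$, generate a finite group, then they commute and $i,j$ are adjacent.
\item A subset of $S_i^W$ that is connected for the relation of generating a finite group lies in a single conjugate of $W_i$.
\end{enumerate}
\end{lemme}

\begin{proof}
Consider the splitting $W=(W_i\times W_{\lk(i)})\ast_{W_{\lk(i)}}W_{S\setminus S_i}$. A non-trivial element of $W_i$ fixes no edge of its Bass--Serre tree, since $r_i$ kills the edge groups. So it fixes only the vertex whose stabilizer is $W_i\times W_{\lk(i)}$, and (1) follows. In particular, distinct conjugates of $W_i$ intersect trivially.

Two reflections that generate a finite group are simultaneously conjugate into a spherical $W_J$. This group is the direct product of the groups $W_{J\cap S_k}$, and each of its reflections lies in one factor. This gives (2). It also shows that two such reflections of $S_i^W$ lie in a common conjugate of $W_i$, which gives (3).
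\end{proof}

For a reflection subgroup $G$, put $S_i'=S(G)\cap S_i^W$ and $G_i=\langle S_i'\rangle$. Lemma \ref{gp}(2) has two consequences. Any family of morphisms $\rho_i:G_i\to W_i$ extends to a morphism $\rho:G\to W$. There is also a retraction $r_i':G\to G_i$ killing the other sets $S_j'$, and $r_i=r_ir_i'$ on $G$.

For an endomorphism $\theta$ of $W$, put $\theta_i=r_i\theta_{\vert W_i}$. If $\theta$ is locally inner, then $\theta_i$ is a locally inner endomorphism of $W_i$.

\begin{prop}\label{inj}
There is a test formula $\chi$ such that every locally inner $\chi$-endomorphism $\theta$ of $W$ is injective, and such that $\theta_i$ is an automorphism for each block of kind (b) or (d).
\end{prop}

\begin{proof}
Let $N$ be divisible by the orders of all finite subgroups of $W$, and use this integer to define witnesses in $W$ and in the blocks. For each block $W_i$ of kind (d), take the sets $\Sigma$ and $Y_j$ given by Corollary \ref{rigid}, and write their elements as words in $S_i$. Let $\chi$ express, for all these blocks, that no element of $\Sigma$ is killed and that the image of each $Y_j\cup\lk(i)$ is anchored in $W$. This is a universal formula.

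Let us check that $\chi$ holds for $S$. The set $Y_j$ contains a non-trivial element, since $W_i$ contains a witness. By Lemma \ref{gp}(1), the centralizer of $Y_j\cup\lk(i)$ is $C_{W_i}(Y_j)\times Z$, where $Z$ is the center of $W_{\lk(i)}$. As $Z$ is finite, $r_i$ fixes the $N$-th power of every element of this centralizer. So $r_i$ would send a witness in it to a witness in $C_{W_i}(Y_j)$, and there is none.

Now let $\theta$ be a locally inner $\chi$-endomorphism, and let $W_i$ be of kind (d). By Lemma \ref{gp}(3), $\theta(W_i)\subset gW_ig^{-1}$ for some $g$, and we may assume that $r_i(g)=1$. Then $\theta_{\vert W_i}=\ad(g)\theta_i$, so $1\notin\theta_i(\Sigma)$. The set $\theta(\lk(i))$ centralizes $\theta(W_i)$ and is killed by $r_i$, so it lies in $gW_{\lk(i)}g^{-1}$ by Lemma \ref{gp}(1). If $\theta_i(Y_j)$ commuted with a witness of $W_i$, the conjugate of this witness by $g$ would commute with $\theta(Y_j\cup\lk(i))$, contrary to $\chi$. By Corollary \ref{rigid}, $\theta_i$ is an automorphism.

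For kind (b), $\theta_i$ is inner. For kinds (a) and (c), it is injective by Lemma \ref{eveninj} and Proposition \ref{affine}. So every $\theta_i$ is injective.

Let $G=\theta(W)$. For $j\neq i$, each reflection of $\theta(S_j)$ is conjugate in $G$ to an element of $S_j'$, so it is killed by $r_i'$. Hence $r_i'\theta$ maps $W_i$ onto $G_i$. This map is also injective, since its composition with $r_i$ is $\theta_i$. Let $\rho_i:G_i\to W_i$ be its inverse. The resulting morphism $\rho:G\to W$ is onto. As $W$ is Hopfian, $\rho\theta$ is injective, and so is $\theta$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\chi$ be given by Proposition \ref{inj}, and let $\varphi$ be $\chi$-reversible. Then $\varphi$ is injective, and Lemma \ref{image} applies to $G=\varphi(W)$. Moreover, $G$ contains $\theta(W)$, where $\theta=\varphi\psi'$ is a locally inner $\chi$-endomorphism. So $r_i(G_i)=r_i(G)$ is a reflection subgroup of $W_i$ that contains $\theta_i(W_i)$. We define an epimorphism $\rho_i:G_i\to W_i$ for each block.

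\smallskip\noindent\emph{Kind (a).} Send each element of $S_i'$ to the unique element of $S_i$ that is conjugate to it. By Lemma \ref{image}, this defines an epimorphism with $\rho_i(S_i')=S_i$.

\smallskip\noindent\emph{Kinds (b) and (d).} Here $r_i(G_i)=W_i$, and we take $\rho_i=r_i$.

\smallskip\noindent\emph{Kind (c).} If $r_i(G_i)=W_i$, take $\rho_i=r_i$. Otherwise $S_i\cap G$ is a proper subset of $S_i$, so it generates a finite subgroup $F$ of $r_i(G_i)$. By Proposition \ref{affine}, some homothety $h$ conjugates $r_i(G_i)$ onto $W_i$. We choose $h$ to commute with $F$ unless $W_i$ is of type $\tilde{E}_8$. Put $\rho_i=\ad(h)r_i$.

\smallskip
The $\rho_i$ extend to an epimorphism $\rho:G\to W$. If no block is of type $\tilde{E}_8$, then $\rho$ fixes $S\cap G$ pointwise. As $W$ is Hopfian, $\rho\varphi$ is an automorphism, so $\rho$ and all the $\rho_i$ are isomorphisms.

It remains to identify $\rho(S_i')$ for a block that is not of kind (a). The graph of $S_i$ is connected, so $G_i\simeq W_i$ is not a non-trivial free product. Hence the graph of $S_i'$ is connected. By Lemma \ref{gp}(3), $G_i\subset gW_ig^{-1}$, where we may take $g$ of minimal length in $gW_i$. Then $g^{-1}S_i'g$ is the canonical generating set of $g^{-1}G_ig$ in $(W_i,S_i)$. Applying $r_i$, we see that $r_i(S_i')$ is the set of reflections in the walls of a chamber of $r_i(G_i)$. In kind (c), the homothety $h$ sends the alcoves of $r_i(G_i)$ to those of $W_i$. So in every case $\rho(S_i')=w_iS_iw_i^{-1}$ for some $w_i\in W_i$.

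Put $w_i=1$ for the blocks of kind (a), and let $\tau$ be the automorphism of $W$ that restricts to $\ad(w_i)$ on each $W_i$. Then $\rho(S(G))=\tau(S)$, and Proposition \ref{criterion} gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{taut}]
The implication (3)$\Rightarrow$(2) is Theorem \ref{main} for a graph with one vertex. The implication (2)$\Rightarrow$(1) is clear, and (1)$\Rightarrow$(3) is Theorem \ref{E8}.
\end{proof}

\end{document}
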